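\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DL}{\Delta_{\mathbb{L}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[The conformal constraints with prescribed matter current]{The conformal constraint equations with prescribed matter current: large data on arbitrary three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conformally formulated Einstein constraint equations with a perfect fluid and an electromagnetic field, prescribing the particle current of the fluid instead of its momentum. We prove that this coupled system has a smooth solution on every three-manifold, closed or open, whenever the density is positive and the mean curvature satisfies $\tau^2>3\Lambda$. No smallness, Yamabe, spectral or asymptotic condition is imposed, and conformal Killing fields are allowed. The proof rests on an interior estimate valid for all solutions. In bounded geometry every solution is complete, and near each expanding FLRW model, or at large density, the solution is unique without any condition at infinity.
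\end{abstract}

\maketitle

\section{Introduction}

An initial data set for general relativity with cosmological constant $\Lambda$ is a Riemannian three-manifold $(M,g)$ with a symmetric tensor $K$ satisfying the Einstein constraint equations
\begin{equation}\label{ECE}
R_g-|K|_g^2+\tau^2-2\Lambda=2\mu,\qquad \dv_gK-d\tau=J .
\end{equation}
Here $\tau\doteq\mathrm{tr}_gK$ is the mean curvature, and $\mu$, $J$ are the energy and momentum densities of matter. Throughout, $M$ is connected and has no boundary, and all data are smooth. The conformal method \cite{York73,York99} looks for solutions of the form
\begin{equation}\label{split}
g=\phi^4\gamma,\qquad K=\phi^{-2}A+\frac{\tau}{3}g,\qquad A\doteq\sigma+\frac12\LL X ,
\end{equation}
where $\LL X\doteq\pounds_X\gamma-\frac23(\dv X)\gamma$. The metric $\gamma$, the trace-free symmetric tensor $\sigma$ and the function $\tau$ are given, and \eqref{ECE} becomes an elliptic system for $(\phi,X)$. The operator $\DL\doteq\dv\LL$ is the conformal Killing Laplacian. Norms and operators without a subscript refer to $\gamma$, which we also use to identify vectors with $1$-forms.

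On closed manifolds the vacuum system is well understood for constant mean curvature (CMC) \cite{Isenberg}, and there are near-CMC results in the absence of conformal Killing fields \cite{IsenbergMoncrief}. Far from CMC the known existence theorems are conditional. Those of Holst, Nagy and Tsogtgerel \cite{HNT} and of Maxwell \cite{Maxwell09}, recently refined in \cite{CoudrayGicquaud}, need a positive Yamabe invariant together with small $\sigma$ and small sources. The criterion of Dahl, Gicquaud and Humbert \cite{DGH}, extended to asymptotically hyperbolic manifolds in \cite{GicquaudSakovich}, requires a limit equation to have no non-trivial solution. Large radial data are treated in \cite{CastillonNguyen}. Some restriction is unavoidable, since there are data with no solution and data with several \cite{Maxwell11,Nguyen}.

Open cosmological models raise a second difficulty, because their inhomogeneities have no reason to decay. The scalar equation on general complete manifolds was studied by Albanese and Rigoli \cite{AlbaneseRigoli}. The coupled system, with fluid and electromagnetic sources, was taken up by Avalos, Lira and Marque \cite{ALM}, whose paper is our starting point. They obtain solutions in bounded geometry when $d\tau$ and the momentum sources are square integrable, the data are dominated by a suitable multiple of $\tau^2$, and
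\begin{equation}\label{lambda1}
\lambda_1\doteq\inf\Big\{\int_M|\LL Y|^2\;:\;Y\in C^\infty_c(TM),\ \int_M|Y|^2=1\Big\}
\end{equation}
is positive. Integrability excludes inhomogeneities of $\tau$ that persist at infinity, and the spectral gap excludes the flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) model. Uniqueness is left open in \cite{ALM}.

Our purpose is to show that, in a universe filled with a fluid, both difficulties disappear if one prescribes the \emph{velocity} of the fluid in the sense of the thin-sandwich problem \cite{BSW}. Write the space-time metric as $-N^2dt^2+g_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)$, so that $2NK=\pounds_\beta g-\partial_tg$. In York's conformal thin-sandwich method \cite{York99} one prescribes $\gamma$, $\tau$ and the trace-free part $\phi^4\dot\gamma$ of $\partial_tg$, sets $N=\phi^6$, and solves for $(\phi,\beta)$.\footnote{A general densitised lapse $N=\tilde N\phi^6$ is reduced to this case by replacing $\gamma$ with $\tilde N^{-2/3}\gamma$.} In vacuum this is equivalent to the conformal method \cite{Maxwell14}. For the fluid we prescribe the particle measure $\rho\,dV_\gamma$ and the direction $\partial_t+v$ of the flow lines. Together they form the particle current, which is defined without reference to a metric.

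Put $X\doteq\beta+v$ and $\sigma\doteq-\frac12(\dot\gamma+\LL v)$. Then \eqref{split} holds, and $\sigma$ is an arbitrary trace-free tensor. The fluid moves with velocity $X/N$ relative to the normal observers. Its Lorentz factor and its proper particle density are therefore
\begin{equation}\label{Gamma}
\Gamma=\big(1-\phi^{-8}|X|^2\big)^{-1/2},\qquad n=\rho\,\phi^{-6}\,\Gamma^{-1}.
\end{equation}
We describe the equation of state by the enthalpy $h(n)$. The energy density is $e(n)=\int_0^nh$ and the pressure is $p=nh-e$. Our standing assumption is that, for some $h_0>0$,
\begin{equation}\label{EOS}
h\in C^\infty(0,\infty),\qquad h'\ge0,\qquad h(n)\ge h_0\sqrt n\quad\text{for }n\le1 .
\end{equation}
This covers dust, radiation, the laws $p=c_s^2e$ with $0\le c_s^2\le\frac12$, and polytropes with positive rest mass. We also allow electric and magnetic fields $\phi^{-6}\mathbf E$ and $\phi^{-6}\mathbf B$. Their constraints do not involve $(\phi,X)$, even if the fluid is charged, so they enter only through a function $\epsilon\ge0$ and a $1$-form $\omega$. The sources are
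\[
\mu=e+nh\,(\Gamma^2-1)+\epsilon\phi^{-8},\qquad J=nh\,\Gamma^2\phi^{-2}X+\phi^{-6}\omega ,
\]
and \eqref{ECE} becomes
\begin{equation}\label{system}
\left\{
\begin{aligned}
-8\Delta\phi+R_\gamma\phi+b\,\phi^5&=\big(|A|^2+2V|X|^2\big)\phi^{-7}+2e(n)\phi^5+2\epsilon\phi^{-3},\\
\dv A&=\phi^6\theta+VX+\omega ,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{bthetaV}
b\doteq\tfrac23\tau^2-2\Lambda,\qquad\theta\doteq\tfrac23d\tau,\qquad V\doteq\rho\,h(n)\,\Gamma\,\phi^{-2}.
\end{equation}
A \emph{solution} is a smooth pair $(\phi,X)$ with $\phi>0$ and $|X|<\phi^4$. The last inequality says that matter moves slower than light. We call the data $(\gamma,\sigma,\tau,\rho,\epsilon,\omega)$ \emph{admissible} if
\[
\rho>0,\qquad\epsilon\ge0,\qquad\tau^2>3\Lambda .
\]
For $\Lambda=0$ the mean curvature is thus any nowhere vanishing function, and for $\Lambda<0$ it is unrestricted. Every initial data set for this matter model with $n>0$ and $\tau^2>3\Lambda$ arises from admissible data, with $\gamma=g$ and $\phi=1$. Our main result is that, conversely, all admissible data occur.

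\begin{thmx}\label{ThmA}
Let $M$ be any three-manifold, closed or open. For all admissible data, system \eqref{system} has a solution, and the set of all its solutions is compact in $C^\infty_{\mathrm{loc}}(M)$. If $\gamma$ is complete and $\rho\ge c\,(1+b+\max(R_\gamma,0))$ for some constant $c>0$, then there is a solution for which $g=\phi^4\gamma$ is complete.
\end{thmx}

As far as we know this is new even on closed manifolds. Neither of the two strict inequalities can be dropped. If $\tau^2\le3\Lambda$ everywhere then $R_g>0$, which is impossible on a torus. If $\rho=0$ and $\omega=0$, take the round $S^3\subset\R^4$ and $\tau=\mathrm{const}+x_4$. Pairing the second equation with the conformal Killing field $\nabla x_4$ gives $\int\phi^6|d\tau|^2=0$, so there is no solution.

The compactness statement involves no condition at infinity. For data of bounded geometry (Definition \ref{DefBG}) it becomes uniform.

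\begin{thmx}\label{ThmB}
For admissible data of bounded geometry, system \eqref{system} has solutions, and every solution is bounded with all its derivatives, as are $\phi^{-1}$, $\Gamma$, $n^{\pm1}$ and $K$. In particular $g$ is complete and has bounded geometry.
\end{thmx}

Neither decay of the data nor positivity of $\lambda_1$ is assumed, so the theorem applies to arbitrarily large bounded inhomogeneities on $\R^3$. We next address uniqueness.

\begin{thmx}\label{ThmC}
Given $C_0$, $\Lambda$ and $h$, there is $\delta>0$ with the following property. Consider admissible data of bounded geometry, controlled by $C_0$, such that every ball of radius $r>0$ has volume at most $C_0(1+r)^{C_0}\exp(\kappa r)$. If
\begin{equation}\label{small}
\sup_M\big(|d\tau|+|\dv\sigma-\omega|\big)\le\delta\qquad\text{and}\qquad\kappa\le\sqrt{3\lambda_1/2}+\delta,
\end{equation}
then \eqref{system} has exactly one solution. In particular the solution is unique:
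\begin{enumerate}
\item for all data uniformly $C^6$-close to given admissible FLRW data on $\R^3$, on $\mathbb H^3$ or on a closed space form;
\item for arbitrary admissible data of bounded geometry, once $\rho$ is multiplied by a sufficiently large constant.
\end{enumerate}
\end{thmx}

By FLRW data we mean that $\gamma$ has constant curvature, $\tau$ and $\rho$ are constant, and $\sigma,\epsilon,\omega$ vanish. Uniqueness holds among all solutions, whatever their growth. In case (2) the mean curvature may be far from constant.

Most of our estimates survive as the density tends to zero. This yields a generalised solution of the usual vacuum equations for large data.

\begin{thmx}\label{ThmD}
Let $M$ be closed, let $\tau^2>3\Lambda$, and let $\sigma\not\equiv0$ be trace-free and divergence-free. Let $(\phi_k,X_k)$ solve \eqref{system} with $h\equiv1$, $\rho=1/k$, $\epsilon=0$ and $\omega=0$. Then a subsequence converges in $C^1$ to a pair $(\phi,X)\in C^{1,1/6}$ with $\phi>0$ and $|X|\le\phi^4$, and
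\begin{equation}\label{nulldust}
-8\Delta\phi+R_\gamma\phi+b\phi^5=|A|^2\phi^{-7}+2\phi^{-3}m,\qquad\dv A=\tfrac23\phi^6d\tau+\phi^{-4}X\,m
\end{equation}
for a measure $m\ge0$ supported in $\{|X|=\phi^4\}$. Outside that set, $(\phi,X)$ is a smooth vacuum solution.
\end{thmx}

The source in \eqref{nulldust} is a null dust, that is, $\mu=|J|_g$. The example on $S^3$ shows that it need not vanish.

The mechanism behind these results is the following. If the momentum is prescribed, $X$ is of order $\phi^6$. Then $|A|^2$ is of the same order as the good term $b\phi^{12}$, and this borderline balance leads to the limit equation of \cite{DGH}. In \eqref{system} the speed of light forces $|X|<\phi^4$, and $\int|A|^2$ is controlled by $\int\phi^{10}$. The price is that the system is singular on the cone $|X|=\phi^4$. Most of the work goes into keeping solutions away from this cone, although $\DL$ has no maximum principle.

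Several ingredients come from earlier work. Giulini \cite{Giulini} posed Wheeler's thin-sandwich problem with prescribed matter fields and velocities, and solved it locally. Prescribing the flow lines is customary in computations of corotating binaries \cite{Baumgarte}. The particle measure is used as a conformally invariant datum by Isenberg and Maxwell \cite{IsenbergMaxwell}, who pair it with the momentum. The screening effect of the term $VX$ is known in linear perturbation theory around FLRW, in connection with Mach's principle \cite{Schmid,BKL}, and Theorem \ref{ThmC} is a non-linear counterpart of it. Testing the scalar equation with $\phi^7$ follows \cite{DGH}, and Lemma \ref{LuoMazya} is a case of an inequality of Luo and Maz'ya \cite{LuoMazya}. We stress that Theorems \ref{ThmA}--\ref{ThmC} say nothing about the system with prescribed momentum, that we work in dimension three only, and that we do not claim uniqueness for all data.

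Section \ref{SecInterior} contains the interior estimate. Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmD} are deduced from it in Section \ref{SecExistence}, and Theorem \ref{ThmC} in Section \ref{SecUnique}. The linear facts that we need are proved in Appendices \ref{AppA} and \ref{AppB}.

\section{Interior estimates}\label{SecInterior}

From now on we treat the function $b>0$ and the $1$-form $\theta$ in \eqref{system} as independent coefficients. We write
\[
\psi\doteq\phi^4,\qquad w\doteq\psi-|X|>0,\qquad\mathcal E\doteq|A|^2+2V|X|^2 .
\]
The second equation of \eqref{system} can be written as
\begin{equation}\label{vector}
\tfrac12\DL X-VX=F,\qquad F\doteq\phi^6\theta+\omega-\dv\sigma .
\end{equation}

\begin{theorem}\label{interior}
Let $\gamma,\sigma,b,\theta,\rho,\epsilon,\omega$ be defined on the unit ball $B_1\subset\R^3$ and bounded by $C_0$ in $C^3$. Assume that $\epsilon\ge0$, and that $b$, $\rho$ and the eigenvalues of $\gamma$ are at least $C_0^{-1}$. There is $C=C(C_0,h)$ such that every solution of \eqref{system} on $B_1$ satisfies
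\[
\phi\ge C^{-1},\qquad w\ge C^{-1},\qquad\|(\phi,X)\|_{C^{2,1/6}}\le C\qquad\text{on }B_{1/2}.
\]
Higher derivatives are bounded on $B_{1/2}$ in terms of higher norms of the coefficients.
\end{theorem}

In the proof, \emph{locally bounded} means bounded on each $B_a$, $a<1$, by a constant that depends only on $a$, $C_0$ and $h$.

\subsection{Bounds for the conformal factor}

\begin{lem}\label{lower}
The function $\phi^{-1}$ is locally bounded.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{source}
-8\Delta\phi+R_\gamma\phi+b\phi^5\ge\tfrac14h_0\,\rho\,\phi^{-1}\qquad\text{wherever }\phi^6\le\rho .
\end{equation}
The left-hand side equals at least $2\phi^5\big(e+nh(\Gamma^2-1)\big)$. Put $D\doteq\rho\phi^{-6}=n\Gamma\ge1$, and note that $h(n)\ge h_0\min(1,\sqrt n)$. If $\Gamma\le2$, then $e(n)\ge\frac n2h(\frac n2)\ge\frac18h_0D$. If $\Gamma\ge2$, then $nh(\Gamma^2-1)\ge\frac34D\,\Gamma\,h(D/\Gamma)\ge\frac34h_0D$. This proves \eqref{source}.

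Let $\eta=a^2-|x|^2$ and let $t$ be the minimum of $\phi/\eta$ on $B_a$. At a point where it is attained, $\phi\le t$ and $\Delta\phi\ge t\Delta\eta\ge-Ct$. If $t^6\le\min(1,C_0^{-1})$, then \eqref{source} gives $t^{-1}\le Ct$. Hence $t\ge C^{-1}$ in every case.
\end{proof}

It follows that $n$ is locally bounded, and so is $h(n)$. Since $e\le nh$, we have locally
\begin{equation}\label{ebound}
e(n)\le C\phi^{-6}.
\end{equation}

\begin{lem}\label{energy}
The fields $\psi$ and $X$ are locally bounded in $H^1$.
\end{lem}

\begin{proof}
Let $0\le\chi\le1$ be a cut-off function and $\eta=\chi^3$. We pair the second equation of \eqref{system} with $\eta^2X$. Since $\langle A,\nabla X\rangle=|A|^2-\langle A,\sigma\rangle$, we get
\[
\int\eta^2\big(|A|^2+V|X|^2\big)=\int\Big(\eta^2\langle A,\sigma\rangle-2\eta A(X,\nabla\eta)-\eta^2\langle\phi^6\theta+\omega,X\rangle\Big).
\]
Using $|X|<\phi^4$ on the right,
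\[
\int\eta^2\mathcal E\le C\int\big(1+\chi^4\phi^8+\chi^6\phi^{10}\big).
\]
We now multiply the first equation by $\eta^2\phi^7$, integrate by parts and use \eqref{ebound}. Together with the last inequality this gives
\[
\int\chi^6\big(|\nabla\phi^4|^2+\phi^{12}\big)\le C\int\big(1+\chi^4\phi^8+\chi^6\phi^{10}\big).
\]
As $\chi^4\phi^8=(\chi^6\phi^{12})^{2/3}$ and $\chi^6\phi^{10}\le(\chi^6\phi^{12})^{5/6}$, Young's inequality shows that both sides are bounded. Hence $X$ and $\LL X$ are locally bounded in $L^2$, and \eqref{bochner} applied to $\eta X$ bounds $\nabla X$.
\end{proof}

\begin{lem}\label{upper}
The function $\phi$ is locally bounded.
\end{lem}

\begin{proof}
Fix a point and use the chart centred at it that is described in Appendix \ref{AppA}. Let $\eta$ be a cut-off function equal to $1$ on a ball $\{r\le r_1\}$ of controlled radius, and let $G$ be the matrix \eqref{kelvin}. We apply \eqref{freeze} with $Y=X$ and $W=\eta^2GX$. By Hardy's inequality the error is at most $C\|X\|^2_{H^1}$. The same bound holds for $\mathcal B(X,\eta^2GX)-\mathcal B(\eta X,G\eta X)$, whose integrand is supported where $\partial\eta\neq0$. Thus
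\[
\mathcal B(\eta X,G\eta X)+\int\eta^2\,GX\cdot\DL X\le C .
\]
Now $\DL X=2VX+2F$ and $GX\cdot X\ge7|X|^2/r$. Moreover $F$ is bounded in $L^2$ by Lemma \ref{energy}, so that $\int\eta^2|F||X|/r\le C$. Lemma \ref{LuoMazya} therefore gives
\[
\int_{r\le r_1}\frac{|\partial X|^2+V|X|^2}{r}\le C,\qquad\text{and hence}\qquad\int_{r\le r_1}\frac{\mathcal E}{r}\le C .
\]
By Lemma \ref{lower} and \eqref{ebound}, the first equation implies $-\Delta\phi\le C(1+\mathcal E)$. Let $\tilde\eta\ge0$ be a cut-off function supported in $\{r<r_1\}$ and equal to $1$ on $\{r\le r_1/2\}$. The scalar version of \eqref{freeze} with $W=\tilde\eta/r$ yields
\[
4\pi\phi(0)\le C\int_{r\le r_1}\frac{1+\mathcal E+\phi+|\partial\phi|}{r}\le C,
\]
because $\phi$ is bounded in $H^1$ and $r^{-1}\in L^2_{\mathrm{loc}}$.
\end{proof}

\subsection{Estimates near the light cone}

With $\phi$ bounded above and below, $\Gamma$ is comparable to $w^{-1/2}$. Since $\Delta\psi=4\phi^3\Delta\phi+12\phi^2|\nabla\phi|^2$, we have locally
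\begin{equation}\label{reduced}
\begin{gathered}
0\le V\le Cw^{-1/2},\qquad|\DL X-2VX|\le C,\\
\big|\Delta\psi+\psi^{-1}V|X|^2\big|\le C\big(1+|\nabla\psi|^2+|\nabla X|^2\big).
\end{gathered}
\end{equation}
The next lemma concerns these inequalities alone. It assumes a gradient bound, which will be established afterwards.

\begin{lem}\label{cone}
Let $\gamma$ be a metric on $B_1$ with $\|\gamma\|_{C^3}\le C_1$ and eigenvalues at least $C_1^{-1}$. Let $\psi,X,V$ be smooth, with $w=\psi-|X|>0$. Assume that \eqref{reduced} holds with the constant $C_1$, and that
\[
C_1^{-1}\le\psi\le C_1,\qquad|\nabla\psi|+|\nabla X|\le C_1 .
\]
There are $s_0,C>0$, depending only on $C_1$, such that the following hold for $0<s\le s_0$.
\begin{enumerate}
\item If $x_0\in B_{3/4}$ and $w(x_0)\le s^{5/3}$, then
\[
\fint_{B_s(x_0)}V\le Cs^{-1/3},\qquad\fint_{B_s(x_0)}w\le Cs^{5/3}.
\]
\item For all $x\in B_{2/3}$ we have $\int_{B_s(x)}V\le Cs^{13/6}$. Moreover $\|(\psi,X)\|_{C^{1,1/6}(B_{1/2})}\le C$.
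\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the chart of Appendix \ref{AppA} centred at $x_0$. If $s_0$ is small, then $|X(0)|\ge(2C_1)^{-1}$. Let $\nu=X(0)/|X(0)|$, and let $\zeta=r^{-1}(r+s)^{-5/3}$ and $Z$ be as in Lemma \ref{radial}. Since $X$ is Lipschitz, there are $r_1,c>0$, depending only on $C_1$, such that
\begin{equation}\label{ZX}
Z\cdot X\ge|X(0)|\,Z\cdot\nu-Cr\zeta\ge c\,\zeta\qquad\text{for }r\le r_1 .
\end{equation}
Let $\eta\ge0$ be a cut-off function supported in $\{r<r_1\}$ and equal to $1$ on $\{r\le r_1/2\}$. The functions $\zeta+r|\partial\zeta|$ and $|Z|+r|\partial Z|$ are bounded by the integrable function $Cr^{-8/3}$. So \eqref{freeze} and the identity $\mathcal LZ=(\Delta_0\zeta)\nu$ give
\[
\int\eta Z\cdot\DL X=\langle\Delta_0\zeta,\eta X\cdot\nu\rangle+O(1),\qquad
\int\eta\zeta\,\Delta\psi=\langle\Delta_0\zeta,\eta\psi\rangle+O(1),
\]
uniformly in $s$, where the brackets denote the distributional pairing. We subtract these identities. By \eqref{reduced} we have $\Delta\psi\le C$ and $\DL X=2VX+O(1)$. With \eqref{ZX} we obtain
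\[
\big\langle\Delta_0\zeta,\eta\,(\psi-X\cdot\nu)\big\rangle+2c\int\eta\zeta V\le C .
\]
Now $\psi-X\cdot\nu\ge w$, with equality at the origin. Formula \eqref{lapzeta} therefore gives
\[
\frac{40}{9}\int\frac{\eta\,w}{r(r+s)^{11/3}}+2c\int\frac{\eta\,V}{r(r+s)^{5/3}}\le C+4\pi s^{-5/3}w(0)\le C+4\pi .
\]
If $s_0$ is small, then $\eta=1$ and $r\le Cs$ on $B_s(x_0)$, and (1) follows.

(2) If $w\ge s^{5/3}$ on $B_s(x)$, then $V\le C_1s^{-5/6}$ there. Otherwise $B_s(x)\subset B_{2s}(x_0)$ for a point $x_0$ with $w(x_0)<s^{5/3}$, and after decreasing $s_0$ we may apply (1) with $2s$. In both cases $\int_{B_s(x)}V\le Cs^{13/6}$. By \eqref{reduced} the same bound holds for $|\Delta\psi|$ and $|\DL X|$, and Lemma \ref{morrey} concludes the proof.
\end{proof}

\subsection{A Liouville theorem and the gradient bound}

In the next lemma the metric is Euclidean, $\mathcal L$ denotes its conformal Killing Laplacian, and $\Phi\doteq(4\pi|x|)^{-1}$. The proof uses the numerical values of the coefficients.

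\begin{lem}\label{liouville}
Let $\phi$ and $X$ be of class $C^1$ on $\R^3$, with $0<\inf\phi\le\sup\phi<\infty$ and $|X|\le\phi^4$. Let $m\ge0$ be a measure supported in $\{|X|=\phi^4\}$, with $m(B_s(x))\le Cs^{13/6}$ for all $x$ and all small $s$. If
\begin{equation}\label{limit}
\mathcal LX=2\phi^{-4}X\,m,\qquad-8\Delta_0\phi=\tfrac14|\LL X|^2\phi^{-7}+2\phi^{-3}m,
\end{equation}
then $\phi$ and $X$ are constant.
\end{lem}

\begin{proof}
If $m=0$, then $X$ is a bounded solution of $\mathcal LX=0$ and is constant. So $\phi$ is harmonic, hence constant. We assume $m\neq0$ and derive a contradiction. Put $l=\inf\phi$, $S=\sup_{\supp m}\phi$, $z=\phi^{-4}X$ and $U=\Phi*m$.

\smallskip\noindent\textbf{Step 1: The potential of $m$.}
The Riesz decomposition of the superharmonic function $\phi$ reads
\[
\phi-l=\Phi*(-\Delta_0\phi)\ge\tfrac14S^{-3}U .
\]
Hence $S>l$, the function $U$ is bounded, and the means of $\phi-l$ and of $U$ over the spheres $\{|x|=R\}$ tend to zero as $R\to\infty$. By Lemma \ref{morrey}, $U$ and $\Phi*(zm)$ are of class $C^1$. Set $t\doteq\frac12(S^4-l^4)$. On $\supp m$ we have $U\le4S^3(S-l)\le8t$. The function $(U-8t)_+$ is therefore subharmonic. Its spherical means tend to zero, so it vanishes, and $U\le8t$ on $\R^3$.

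\smallskip\noindent\textbf{Step 2: Comparison with the Laplacian.}
By \eqref{kelvin}, a fundamental solution of $-\mathcal L$ is
\[
\mathcal G=\Phi\Big(\tfrac{15}{16}I+\tfrac1{16}(2\hat x\otimes\hat x-I)\Big),\qquad\hat x=x/|x|,
\]
and the matrix $2\hat x\otimes\hat x-I$ is orthogonal. The field $X+2\mathcal G*(zm)$ is bounded and lies in the kernel of $\mathcal L$, so it is a constant $X_\infty$. Averaging $|X_\infty|\le\phi^4+2U$ over large spheres gives $|X_\infty|\le l^4$. The field $Y\doteq X_\infty-\frac{15}8\Phi*(zm)$ satisfies
\[
\Delta_0Y=\tfrac{15}8z\,m,\qquad|X-Y|\le\tfrac18U\le t .
\]

\smallskip\noindent\textbf{Step 3: The maximum principle.}
Where $|Y|>t$ we have $Y\cdot X\ge|Y|(|Y|-t)>0$, so $\Delta_0|Y|^2\ge\frac{15}4(Y\cdot z)\,m\ge0$ there. Let $k=\max(t,l^4)$. The function $(|Y|^2-k^2)_+$ is subharmonic and bounded by a multiple of $U$. As in Step 1, it vanishes. Since $|X|=\phi^4$ on $\supp m$, we conclude that
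\[
S^4\le\sup|X|\le k+t=\max\big(S^4-l^4,\ \tfrac12(S^4+l^4)\big)<S^4 ,
\]
which is absurd.
\end{proof}

\begin{lem}\label{gradient}
In the setting of Theorem \ref{interior}, $|\nabla\psi|+|\nabla X|$ is locally bounded.
\end{lem}

\begin{proof}
Suppose not. Then there are $a<1$ and a sequence of systems and solutions, with the same $C_0$, such that $Q_k\doteq|\nabla\psi_k|+|\nabla X_k|$ satisfies
\[
\max_{|x|\le a}\,(a-|x|)\,Q_k(x)\longrightarrow\infty .
\]
Let $x_k$ attain the maximum and put $\ell_k=Q_k(x_k)$. Then $Q_k\le2\ell_k$ on the ball of radius $\frac12(a-|x_k|)$ around $x_k$, and $\ell_k$ times this radius tends to infinity.

We replace $(\gamma_k,\phi_k,X_k,V_k)$ by $(\ell_k^2\gamma_k,\phi_k,\ell_k^{-1}X_k,\ell_k^{-2}V_k)$ and keep the same names. This leaves $|X_k|$ and $w_k$ unchanged. In dilated affine coordinates centred at $x_k$, the metrics converge to the Euclidean one in $C^3_{\mathrm{loc}}(\R^3)$. Now $Q_k(0)=1$, and on balls exhausting $\R^3$ we have $Q_k\le2$, $C^{-1}\le\phi_k\le C$ and
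\begin{gather*}
0\le V_k\le C\ell_k^{-2}w_k^{-1/2},\qquad\DL X_k=2V_kX_k+O(\ell_k^{-2}),\\
-8\Delta\phi_k=\big(\tfrac14|\LL X_k|^2+2V_k|X_k|^2\big)\phi_k^{-7}+O(\ell_k^{-1}).
\end{gather*}
So Lemma \ref{cone} applies on each unit ball for large $k$, with a fixed $C_1$. Along a subsequence, $(\phi_k,X_k)\to(\phi,X)$ in $C^1_{\mathrm{loc}}$, and $\psi_kV_k\,dx$ converges weakly to a measure $m$ with $m(B_s(x))\le Cs^{13/6}$ for $s\le s_0$. The upper bound on $V_k$ shows that $m$ vanishes on the open set $\{|X|<\phi^4\}$. The limit therefore solves \eqref{limit}, and it is constant by Lemma \ref{liouville}. This contradicts $Q_k(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
By Lemmas \ref{lower}, \ref{upper} and \ref{gradient}, the hypotheses of Lemma \ref{cone} hold locally, after a fixed dilation of the coordinates. Since $\rho\ge C_0^{-1}$ and $n$ is bounded, \eqref{EOS} gives
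\[
V\ge c\,\Gamma\sqrt n\ge c'\,\Gamma^{1/2}\ge c''\,w^{-1/4}.
\]
Let $x_0$ be a point where $s\doteq w(x_0)^{3/5}\le s_0$. Lemma \ref{cone}(1) and Jensen's inequality yield
\[
Cs^{-1/3}\ge\fint_{B_s(x_0)}V\ge c''\Big(\fint_{B_s(x_0)}w\Big)^{-1/4}\ge C^{-1}s^{-5/12}.
\]
As $\frac5{12}>\frac13$, this bounds $s$ from below. Thus $w^{-1}$ is locally bounded, and $(\phi,X)$ takes values in a compact set on which the non-linearities of \eqref{system} are smooth. Starting from the $C^{1,1/6}$ bound of Lemma \ref{cone}(2), Schauder estimates give the remaining assertions.
\end{proof}

\begin{remark}\label{norho}
In Lemmas \ref{energy}, \ref{upper} and \ref{gradient}, and in \eqref{reduced}, the lower bound for $\rho$ was used only through the lower bound for $\phi$. For dust, \eqref{ebound} holds trivially, so Lemma \ref{energy} needs neither bound.
\end{remark}

\section{Existence results}\label{SecExistence}

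\subsection{Closed manifolds}

We write the first equation of \eqref{system} as
\begin{equation}\label{Heq}
-8\phi^{-1}\Delta\phi+R_\gamma=H(x,\phi,X,A)\doteq-b\phi^4+\big(|A|^2+2V|X|^2\big)\phi^{-8}+2e(n)\phi^4+2\epsilon\phi^{-4}.
\end{equation}
When $X=0$ we have $n=\rho\phi^{-6}$, and $e\le nh$ gives
\begin{equation}\label{monotone}
\partial_\phi H(x,\phi,0,A)=-4b\phi^3-8|A|^2\phi^{-9}+(8e-12nh)\phi^3-8\epsilon\phi^{-5}\le-4b\phi^3 .
\end{equation}
If $\phi_1,\phi_2$ solve \eqref{Heq} with right-hand sides $H_1,H_2$, then $f=\log(\phi_2/\phi_1)$ satisfies
\begin{equation}\label{quotient}
-8\Delta f-8\big\langle\nabla\log(\phi_1\phi_2),\nabla f\big\rangle=H_2-H_1 .
\end{equation}

\begin{theorem}\label{closed}
On a closed three-manifold, system \eqref{system} has a solution for all coefficients with $b>0$, $\rho>0$ and $\epsilon\ge0$.
\end{theorem}

\begin{proof}
\textbf{Step 1: A homotopy.}
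For $t\in[0,1]$ replace $(\sigma,\theta,\omega)$ by $(t\sigma,t\theta,t\omega)$. By Theorem \ref{interior} there is $C$ such that all solutions, for all $t$, lie in the bounded open set
\[
\mathcal U\doteq\big\{(\phi,X)\in C^1:\ \|(\phi,X)\|_{C^1}<C,\ \phi>C^{-1},\ \phi^4-|X|>C^{-1}\big\}.
\]
Let $P\doteq(1-8\Delta)\oplus(1-\frac12\DL)$, which is invertible. With $F$ as in \eqref{vector}, define
\[
T_t(\phi,X)\doteq P^{-1}\Big(\phi-R_\gamma\phi+\phi\,H\big(x,\phi,X,t\sigma+\tfrac12\LL X\big),\ X-VX-tF\Big).
\]
The argument of $P^{-1}$ is a bounded continuous map from $[0,1]\times\overline{\mathcal U}$ to $C^0$, so $T$ is a compact homotopy in $C^1$. Its fixed points are smooth by elliptic regularity, and they are exactly the solutions. None lies on $\partial\mathcal U$. Hence the Leray--Schauder degree $\deg(I-T_t,\mathcal U,0)$ does not depend on $t$.

\smallskip\noindent\textbf{Step 2: The degree at $t=0$.}
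Pairing $\frac12\DL X=VX$ with $X$ gives $X=0$. In the remaining scalar equation, small constants are subsolutions by the computation leading to \eqref{source}, and large constants are supersolutions. So there is a solution $\phi_0$. It is unique by \eqref{monotone}, \eqref{quotient} and the maximum principle.

The linearisation of the system at $(\phi_0,0)$ is the diagonal operator
\[
\mathcal A=\big(-8\Delta+R_\gamma-H-\phi_0\partial_\phi H\big)\oplus\big(-\tfrac12\DL+V\big).
\]
The second block is positive definite. So is the first, because it maps the positive function $\phi_0$ to $-\phi_0^2\partial_\phi H>0$. Hence $I-s\,DT_0=P^{-1}\big((1-s)P+s\mathcal A\big)$ is injective for all $s\in[0,1]$, and the degree equals $1$. Therefore $T_1$ has a fixed point.
\end{proof}

\subsection{Open manifolds}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Compactness follows from Theorem \ref{interior}, and existence on closed manifolds is Theorem \ref{closed}. Let $M$ be open, and exhaust it by compact connected smooth domains $\Omega_k\subset\operatorname{int}\Omega_{k+1}$. The double $M_k$ of $\Omega_{k+1}$ is a closed manifold containing $\Omega_k$. Using a partition of unity, extend $\gamma,\sigma,b,\theta,\rho,\epsilon,\omega$ from $\Omega_k$ to $M_k$, keeping $b,\rho>0$, $\epsilon\ge0$ and $\sigma$ trace-free. Theorem \ref{closed} gives solutions $(\phi_k,X_k)$ on $M_k$.

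On a fixed compact subset of $M$ the coefficients do not depend on $k$ for large $k$. By Theorem \ref{interior} and a diagonal argument, a subsequence converges in $C^\infty_{\mathrm{loc}}(M)$. The lower bounds for $\phi_k$ and $w_k$ pass to the limit, which is therefore a solution.

Assume now that $\rho\ge c\,(1+b+\max(R_\gamma,0))$. Increasing $\rho$ outside $\Omega_k$, we arrange that this holds on $M_k$ with $c/2$ in place of $c$. At a minimum point of $\phi_k$ there are three possibilities. Either $\phi_k\ge1$, or $\phi_k^6\ge\rho\ge c/2$, or \eqref{source} gives $\frac14h_0\rho\le(b+\max(R_\gamma,0))\phi_k^2$, so that $\phi_k^2\ge h_0c/8$. The limit $\phi$ thus has a positive lower bound, and $g$ is complete if $\gamma$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Solutions exist by Theorem \ref{ThmA}. Theorem \ref{interior}, applied in normal charts of a fixed radius, bounds $\phi^{-1}$, $w^{-1}$ and all derivatives of $(\phi,X)$ uniformly on $M$. The bounds for $\Gamma$, $n^{\pm1}$ and $K$ follow from \eqref{split} and \eqref{Gamma}. The metric $g$ is uniformly equivalent to $\gamma$, and its curvature is bounded with all derivatives. It is therefore complete and non-collapsed, and has bounded geometry.
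\end{proof}

\subsection{The vacuum limit}

\begin{proof}[Proof of Theorem \ref{ThmD}]
By Remark \ref{norho} and Lemma \ref{energy}, $\phi_k^4$ is bounded in $H^1\subset L^6$. The function $\phi_k$ is a positive supersolution of $-8\Delta+R_\gamma+b\phi_k^4$, whose potential is bounded in $L^6$. The weak Harnack inequality \cite{Trudinger}, applied along chains of balls, gives $\|\phi_k\|_{L^1}\le C\min\phi_k$.

Suppose that $\min\phi_k\to0$ along a subsequence. By interpolation, $\phi_k\to0$ in $L^{10}$. Pairing \eqref{vector} with $X_k$ and using $\dv\sigma=0$, we get $\int|\LL X_k|^2\le C\int\phi_k^{10}\to0$. After a further extraction, $\phi_k\to0$ and $A_k\to\sigma$ almost everywhere. Fatou's lemma gives $\int|A_k|^2\phi_k^{-7}\to\infty$. But the first equation bounds this integral by $\int(R_\gamma\phi_k+b\phi_k^5)$, which tends to zero. This contradiction shows that $\phi_k\ge C^{-1}$.

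By Remark \ref{norho} and Lemma \ref{cone}(2), the pairs $(\phi_k,X_k)$ are bounded in $C^{1,1/6}$ and the functions $V_k$ are bounded in $L^1$. We pass to a subsequence along which $(\phi_k,X_k)$ converges in $C^1$ and $\psi_kV_k\,dV_\gamma$ converges weakly to a measure $m$. Since $V_k\le Ck^{-1}w_k^{-1/2}$, this measure is supported in $\{|X|=\phi^4\}$. The limit equations are then \eqref{nulldust}, and elliptic regularity gives smoothness outside that set.
\end{proof}

\section{Uniqueness in bounded geometry}\label{SecUnique}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Existence is part of Theorem \ref{ThmB}. Below, constants depend only on $C_0$, $\Lambda$ and $h$, and all norms are taken over $M$.

\smallskip\noindent\textbf{Step 1: The fluid moves slowly.}
By Theorem \ref{interior}, every solution satisfies $\|(\phi,X)\|_{C^2}\le C$, $\phi\ge C^{-1}$ and $C^{-1}\le V\le C$. If $\delta$ is small, Lemma \ref{screen} applies to \eqref{vector}, and \eqref{small} gives $\|X\|_{C^1}\le C\delta$.

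\smallskip\noindent\textbf{Step 2: Comparing two solutions.}
Let $(\phi_i,X_i)$, $i=1,2$, be solutions. Put $Y=X_2-X_1$ and $f=\log(\phi_2/\phi_1)$. Then
\[
\tfrac12\DL Y-V_2Y=(V_2-V_1)X_1+(\phi_2^6-\phi_1^6)\theta,
\]
and the right-hand side is bounded by $C\delta(|Y|+|f|)$. For small $\delta$, Lemma \ref{screen} gives
\[
\|Y\|_{C^1}\le C\delta\|f\|_{C^0}.
\]
By \eqref{monotone} and Step 1, again for small $\delta$, we have $\partial_\phi H(x,\phi,X_1,A_1)\le-C^{-1}$ for all $\phi$ between $\phi_1$ and $\phi_2$. Hence $H_2-H_1=-qf+O(\|Y\|_{C^1})$ for a function $q\ge C^{-1}$. The drift term in \eqref{quotient} is bounded. The Omori--Yau maximum principle \cite{Yau}, applied to $f$ and to $-f$, therefore yields
\[
\|f\|_{C^0}\le C\|Y\|_{C^1}.
\]
For small $\delta$ the last two displayed inequalities force $f=0$ and $Y=0$.

\smallskip\noindent\textbf{Step 3: FLRW data.}
Near FLRW data the first condition in \eqref{small} holds, with a uniform $C_0$. On a closed manifold, and for metrics uniformly equivalent to the Euclidean one, we may take $\kappa=0$. On the hyperbolic space of curvature $-1$ we have $\kappa=2$ and $\mathrm{Ric}=-2\gamma$, and the spectrum of $-\Delta$ on functions starts at $1$. By \eqref{bochner} and Kato's inequality, $\lambda_1\ge6$, so that $\sqrt{3\lambda_1/2}\ge3>\kappa$. This argument is invariant under scaling and stable under uniformly $C^2$-small changes of the metric. This proves (1).

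\smallskip\noindent\textbf{Step 4: Large density.}
For a constant $\ell\ge1$, the map $(\phi,X)\mapsto(\ell^{-1/2}\phi,\ell^{-3}X)$ is a bijection from the solutions for the data $(\gamma,\sigma,\tau,\ell^3\rho,\epsilon,\omega)$ to the solutions for
\[
\big(\ell^2\gamma,\ \ell^{-1}\sigma,\ \tau,\ \rho,\ \ell^{-4}\epsilon,\ \ell^{-3}\omega\big).
\]
Indeed, it preserves $g$, $K$, $n$, $\Gamma$, $\mu$ and $J$. The new data are controlled by a constant independent of $\ell$, and for them the supremum in \eqref{small} is $O(\ell^{-1})$. By Bishop's inequality, balls of radius $r$ for $\ell^2\gamma$ have volume at most $\frac43\pi r^3\exp(Cr/\ell)$. So \eqref{small} holds for large $\ell$, which proves (2).
\end{proof}

\appendix

\section{Linear analysis of the conformal Killing Laplacian}\label{AppA}

For compactly supported vector fields, integration by parts gives
\begin{equation}\label{bochner}
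-\int\langle\DL Y,Y\rangle=\frac12\int|\LL Y|^2=\int\Big(|\nabla Y|^2+\frac13(\dv Y)^2-\mathrm{Ric}(Y,Y)\Big).
\end{equation}
On Euclidean space we write $r=|x|$ and $\hat x=x/r$, we denote the Laplacian by $\Delta_0$, and we set
\[
\mathcal L\doteq\Delta_0+\tfrac13\nabla\dv,\qquad\mathcal B(Y,W)\doteq\int\Big(\partial_kY_i\,\partial_kW_i+\tfrac13\dv Y\dv W\Big)dx .
\]

Let $\gamma$ be a metric as in Theorem \ref{interior}. Given a point, choose affine coordinates centred at it in which $\gamma_{ij}(0)=\delta_{ij}$. We identify vector fields with $\R^3$-valued functions through the \emph{orthonormal} frame obtained from the coordinate frame by the Gram--Schmidt process. Thus $|X|$ is the Euclidean norm of the components. The operator $\DL-\mathcal L$ has bounded coefficients, and those of second order are Lipschitz and vanish at the origin. One integration by parts gives, for smooth $Y$ and compactly supported $W\in W^{1,1}$,
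\begin{equation}\label{freeze}
\Big|\int W\cdot\DL Y\,dx+\mathcal B(Y,W)\Big|\le C\int\big(|Y|+|\partial Y|\big)\big(|W|+r|\partial W|\big)dx .
\end{equation}
The same holds for functions, with $\Delta$ and $\int\partial Y\cdot\partial W$ in place of $\DL$ and $\mathcal B$.

If $\nu\in\R^3$ and $u$ is a distribution with $\Delta_0u=\zeta$, then
\begin{equation}\label{potential}
Z\doteq\zeta\nu-\tfrac14\nabla\partial_\nu u\qquad\text{satisfies}\qquad\mathcal LZ=(\Delta_0\zeta)\,\nu ,
\end{equation}
since $\dv Z=\frac34\partial_\nu\zeta$ and $\Delta_0Z=(\Delta_0\zeta)\nu-\frac14\nabla\partial_\nu\zeta$. The choice $u=4r$ gives Kelvin's matrix:
\begin{equation}\label{kelvin}
G\doteq\frac{7I+\hat x\otimes\hat x}{r},\qquad\mathcal LG=-32\pi\delta_0I,\qquad\partial_iG_{ij}=-\frac{6\hat x_j}{r^2}.
\end{equation}

\begin{lem}\label{radial}
Let $s>0$, $|\nu|=1$ and $\zeta=r^{-1}(r+s)^{-5/3}$. Then
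\begin{equation}\label{lapzeta}
\Delta_0\zeta=-4\pi s^{-5/3}\delta_0+\tfrac{40}9\,r^{-1}(r+s)^{-11/3}.
\end{equation}
Moreover there is $Z\in W^{1,1}_{\mathrm{loc}}(\R^3)$ such that, with an absolute constant $C$,
\[
\mathcal LZ=(\Delta_0\zeta)\nu,\qquad Z\cdot\nu\ge\tfrac14\zeta,\qquad|Z|+r|\partial Z|\le C\zeta .
\]
\end{lem}

\begin{proof}
Formula \eqref{lapzeta} follows from $\Delta_0\zeta=r^{-1}(r\zeta)''$ for $r>0$. Let $q(r)=r^{-3}\int_0^r\zeta(t)t^2dt$. Since $\zeta$ decreases and $r^{8/3}\zeta$ increases, we have $\frac13\zeta\le q\le3\zeta$ and $r|\zeta'|\le\frac83\zeta$. Also $rq'=\zeta-3q$. The radial function $u$ with $u'=rq$ is locally Lipschitz and has Hessian $qI+(\zeta-3q)\hat x\otimes\hat x$, so $\Delta_0u=\zeta$. The field $Z$ of \eqref{potential} satisfies the stated upper bounds. Since $\zeta-3q\le0$, it also satisfies $Z\cdot\nu\ge\zeta-\frac14q\ge\frac14\zeta$.
\end{proof}

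The next inequality is due to Luo and Maz'ya \cite{LuoMazya}, for a range of Lam\'e constants. For our operator there is a short proof.

\begin{lem}\label{LuoMazya}
For all $Y\in C_c^\infty(\R^3;\R^3)$,
\[
\mathcal B(Y,GY)\ge16\pi|Y(0)|^2+6\int\frac{|\partial Y|^2}{r}\,dx .
\]
\end{lem}

\begin{proof}
Put $d=\dv Y$, $\xi_k=\hat x_j\partial_kY_j$ and $T_{kij}=\partial_kG_{ij}-2r^{-2}\delta_{ki}\hat x_j$. By \eqref{kelvin},
\[
\mathcal B(Y,GY)=\int\frac{7|\partial Y|^2+|\xi|^2+\frac73d^2+\frac13d\,(\hat x\cdot\xi)}{r}+\int T_{kij}\,\partial_kY_i\,Y_j .
\]
The first integral is at least $7\int|\partial Y|^2/r$. We have $\partial_kT_{kij}=(\mathcal LG)_{ij}=-32\pi\delta_0\delta_{ij}$. So the part of $T$ that is symmetric in $i,j$ contributes $16\pi|Y(0)|^2$. The antisymmetric part contributes $-\int r^{-2}\,Y\cdot\Omega$, where
\[
\Omega_j=(\hat x_j\partial_i-\hat x_i\partial_j)Y_i .
\]
On each sphere $\{|x|=r\}$ the operators in brackets generate rotations, so $\Omega$ has mean zero there. The normal component of $\Omega$ is the tangential divergence of $Y$, and its tangential part is that of $-\xi$. Hence $|\Omega|^2\le2|\partial Y|^2$. On each sphere we may subtract from $Y$ its mean $\bar Y$, and Poincar\'e's inequality gives $\int|Y-\bar Y|^2\le\frac{r^2}2\int|\partial Y|^2$ over that sphere. The antisymmetric contribution is therefore at most $\int|\partial Y|^2/r$ in absolute value.
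\end{proof}

\begin{lem}\label{morrey}
Let $0<\alpha<1$. If a measure $m$ supported in a fixed ball satisfies $|m|(B_s(x))\le C_1s^{2+\alpha}$ for all $x$ and $s$, then its Newtonian potential is bounded in $C^{1,\alpha}$. If $Y$ is smooth and bounded in $C^1$ on a ball, and $|\DL Y|\,dx$ satisfies this growth condition there, then $Y$ is bounded in $C^{1,\alpha}$ on smaller balls. The same holds for $\Delta$.
\end{lem}

\begin{proof}
This is classical. Let $|x-x'|=t$, and split the integral for the gradient of the potential into $B_{2t}(x)$ and dyadic annuli around it. The difference of the gradients at $x$ and $x'$ is at most
\[
C\sum_{k\ge0}(2^{-k}t)^\alpha+Ct\sum_{k\ge0}(2^kt)^{\alpha-1}\le Ct^\alpha .
\]
Consequently $\DL Y$ is the Euclidean divergence of a tensor bounded in $C^{0,\alpha}$. The Schauder estimates for strongly elliptic systems in divergence form \cite[Chapter 5]{GM} then apply.
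\end{proof}

\section{Manifolds of bounded geometry}\label{AppB}

\begin{definition}\label{DefBG}
Admissible data have \emph{bounded geometry} if the injectivity radius of $\gamma$ and the functions $b$ and $\rho$ have positive lower bounds, and if $\mathrm{Riem}_\gamma$, $\sigma$, $\tau$, $\rho$, $\epsilon$, $\omega$ are bounded together with all their covariant derivatives. They are \emph{controlled by} $C_0$ if the three lower bounds are at least $C_0^{-1}$ and the bounds up to order four are at most $C_0$.
\end{definition}

Such a metric is complete. In normal charts of a fixed radius, the hypotheses of Theorem \ref{interior} hold with constants that depend only on $C_0$ and $\Lambda$.

\begin{lem}\label{screen}
Let $\gamma$ be as in Theorem \ref{ThmC}, and let $0<V_0\le V\le V_1$. There are $\delta_0,C>0$, depending only on $C_0$, $V_0$ and $V_1$, such that if $\kappa\le\sqrt{3\lambda_1/2}+\delta_0$, then
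\[
\|Y\|_{C^1(M)}\le C\,\big\|\tfrac12\DL Y-VY\big\|_{C^0(M)}
\]
for every vector field $Y$ that is bounded in $C^2(M)$.
\end{lem}

\begin{proof}
Define $a>0$ by $a^2=\frac32\lambda_1+3V_0$. Since $\lambda_1$ is bounded in terms of $C_0$, we can choose $\delta_0$ so that $a\ge\sqrt{3\lambda_1/2}+2\delta_0$. Fix $x_0\in M$ and let $\chi=\exp\big(-\frac a2d(x_0,\cdot)\big)$. The volume bound gives $\int\chi^2\le C$, which justifies the integrations by parts below.

The tensor $\Sigma\doteq\LL(\chi Y)-\chi\LL Y$ satisfies
\[
|\Sigma|^2=2|d\chi|^2|Y|^2+\tfrac23\langle d\chi,Y\rangle^2\le\tfrac23a^2\chi^2|Y|^2,\qquad\langle\LL Y,\LL(\chi^2Y)\rangle=|\LL(\chi Y)|^2-|\Sigma|^2 .
\]
By completeness, $\chi Y$ is an $H^1$-limit of compactly supported fields, so \eqref{lambda1} applies to it. Writing $F=\frac12\DL Y-VY$, we obtain
\[
-\int\chi^2\langle F,Y\rangle\ge\Big(\frac{\lambda_1}4-\frac{a^2}6+V_0\Big)\int\chi^2|Y|^2=\frac{V_0}2\int\chi^2|Y|^2 .
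\]
Hence the $L^2$ norm of $Y$ on the unit ball around $x_0$ is at most $C\|F\|_{C^0}$. Interior $W^{2,p}$ estimates then bound $|Y(x_0)|+|\nabla Y(x_0)|$ by $C\|F\|_{C^0}$.
\end{proof}

\end{document}
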